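\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pto}{\stackrel{\mathbb P}{\longrightarrow}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}

\title{Inconsistency of the double bootstrap for power-law data,\\ and a consistent repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double bootstrap of Danielsson, de Haan, Peng and de Vries is a standard way to choose the number of order statistics in Hill's estimator. Its theory assumes a second-order condition and restricts attention to intermediate sequences. We settle whether the method is consistent for all regularly varying tails: it is not.

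The bootstrap criterion is attracted to the thresholds at which the conditional variance of the logarithm of the data is stationary. Such false thresholds occur under the second-order condition. They also occur for the discrete Pareto law once uniform noise is added, as is recommended for degree data. Narrowing the search does not restore consistency.

We then repair the method, mainly by stopping the search as soon as the criterion has doubled. The stopped rule is consistent for every regularly varying tail, continuous or not. It keeps the exact asymptotic optimality of the original rule, and has a polynomial rate in cases where the original rule is inconsistent.
\end{abstract}

\noindent\textit{MSC:} 62G32, 62G09, 62G20.\\
\textit{Keywords:} Regular variation, Hill estimator, Threshold selection, Double bootstrap, Consistency.

\section{Introduction and motivation}

The double bootstrap \cite{DHPV} is one of the best known methods for choosing the threshold when a power-law exponent is estimated. In network science it has been recommended \cite{VHHK} as a mathematically grounded alternative to the PLFit method of \cite{CSN}. Bhattacharya, Chen, van der Hofstad and Zwart \cite{BCHZ} have since proved that PLFit is consistent under regular variation and continuity alone. To our knowledge, the same question for the double bootstrap has remained open.

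Let $X_1,\dots,X_n$ be independent with distribution function $F$ on $[1,\infty)$. We assume throughout that $\overline F=1-F$ is regularly varying:
\begin{equation}\label{RV}
\lim_{t\to\infty}\overline F(tx)/\overline F(t)=x^{-\alpha},\qquad x>0 .
\end{equation}
Put $\gamma=1/\alpha$. With $X_{1:n}\le\dots\le X_{n:n}$ the order statistics and $1\le k<n$, let
\[
H_{n,k}=\frac1k\sum_{j=1}^k\log\frac{X_{n-j+1:n}}{X_{n-k:n}},\qquad
M_{n,k}=\frac1k\sum_{j=1}^k\Big(\log\frac{X_{n-j+1:n}}{X_{n-k:n}}\Big)^2 .
\]
The first quantity is Hill's estimator of $\gamma$ \cite{Hill}. It is consistent when $k$ is \emph{intermediate}, that is, $k\to\infty$ and $k/n\to0$ \cite{Mason}. Its accuracy depends heavily on $k$. See \cite{BD} for a review of selection rules, and \cite{DJRW,Wang} for the effect of automatic selection on power-law fits.

We now describe the double bootstrap. Both $M_{n,k}$ and $2H_{n,k}^2$ estimate $2\gamma^2$, so their difference is an observable proxy for the estimation error. Let $H^*_{m,k}$ and $M^*_{m,k}$ be computed from $m$ draws with replacement from the data, and define
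\[
Q_m(k)=\EE\big[\big(M^*_{m,k}-2(H^*_{m,k})^2\big)^2\,\big|\,X_1,\dots,X_n\big],\qquad 1\le k<m .
\]
Fix $\beta\in(1/2,1)$, and put $n_1=\lfloor n^\beta\rfloor$ and $n_2=\lfloor n_1^2/n\rfloor$. For $i=1,2$, let $k_i$ minimize $Q_{n_i}$ over a \emph{window} $J_{n_i}\subseteq\{1,\dots,n_i-1\}$. The two minimizers are extrapolated to sample size $n$ by
\begin{equation}\label{T}
T(k_1,k_2)=\frac{k_1^2}{k_2}\Big(\frac{\log k_1}{2\log n_1-\log k_1}\Big)^{2(1-\log k_1/\log n_1)} .
\end{equation}
The rule uses $\widehat k$, the element of $\{1,\dots,n-1\}$ closest to $\lfloor T(k_1,k_2)\rfloor$, and returns $H_{n,\widehat k}$.

The use of small resamples goes back to Hall \cite{Hall}, and variants of the method are studied in \cite{DHPP,GO,Qi}. The main result of \cite{DHPV} is that $\widehat k$ is asymptotically equivalent to the $k$ with the smallest asymptotic mean squared error. It has two provisos. The tail must satisfy a second-order condition with parameter $\rho<0$, and the minimization is understood to run over intermediate sequences. The first cannot be checked on data, and the second does not define an algorithm. One must therefore either search the \emph{full window} $\{1,\dots,m-1\}$ or impose a window such as $[\log m,m/\log m]$.

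The optimal $k$ has order $m^{-2\rho/(1-2\rho)}$, and this exponent takes every value in $(0,1)$. We call the windows \emph{wide} if, for each $\delta>0$ and all large $m$, $J_m$ contains every integer in $[m^\delta,m^{1-\delta}]$. Intervals that are not wide miss the optimum for some $\rho$. Our first result shows that both provisos are needed. We write $F^\leftarrow$ for the generalized inverse of $F$.

\begin{thm}[Inconsistency of the double bootstrap]\label{main1}
Fix $\gamma>0$ and $\beta\in(1/2,1)$.
\begin{enumerate}
\item[(a)] Let $F^{\leftarrow}(1-s)=s^{-\gamma}\exp\{\gamma(2s-\tfrac32s^2-\tfrac12)\}$, which satisfies the second-order condition with $\rho=-1$. With the full window, $H_{n,\widehat k}$ converges in probability to a constant in $(0.81\gamma,0.82\gamma)$.
\item[(b)] There is an $F$ with a density, satisfying \eqref{RV}, for which $H_{n,\widehat k}$ is inconsistent for every wide choice of windows.
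\end{enumerate}
\end{thm}

Our second result is a repair that needs no window. Let $K_m$ be the first $k\in\{2,\dots,m-1\}$ with $Q_m(k)>2\min_{j<k}Q_m(j)$, and let $K_m=m$ if there is none. Let $\kappa_i$ minimize $Q_{n_i}$ over $\{1,\dots,K_{n_i}-1\}$. The \emph{stopped double bootstrap} uses
\begin{equation}\label{ktilde}
\widetilde k=\operatorname{median}\Big\{\kappa_1,\ \lfloor T(\kappa_1,\kappa_2)\rfloor,\ \Big\lfloor\frac{\kappa_1n}{2n_1}\Big\rfloor\Big\}.
\end{equation}
The median ensures that the full sample uses at least as many order statistics as the resample, but a smaller fraction of them.

\begin{thm}[Consistency of the stopped double bootstrap]\label{main2}
For every $F$ satisfying \eqref{RV}, we have $H_{n,\widetilde k}\pto\gamma$.
\end{thm}

No continuity is assumed, so integer-valued data are covered as they stand. We also show that the stopped rule remains asymptotically optimal under the second-order condition.

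Our strategy is taken from \cite{BCHZ}. That paper first shows that Hill's estimator tolerates any \emph{random} intermediate $k$. It then locates the optimizer by finding the deterministic limit of the criterion when $k$ is proportional to the sample size. For PLFit this limit vanishes only above an exact Pareto tail, which excludes such $k$. For the double bootstrap we find that the limit can vanish elsewhere, and that the optimizer is then drawn to those points. Stopping restores the property on which \cite{BCHZ} relies. Sequential stopping was used earlier, with other statistics, in \cite{DK,GH}.

Section \ref{s2} states our further results and derives Theorems \ref{main1} and \ref{main2} from them. Section \ref{s3} treats Hill's estimator at a random threshold. Section \ref{s4} locates the optimizers, subject to estimates on $Q_m$ that are proved in the appendix.

\section{Further results and strategy of proof}\label{s2}

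Section \ref{s21} introduces the limit of the criterion. Sections \ref{s22} and \ref{s23} describe the original and the stopped optimizer. Section \ref{s24} combines these results. The letters $c,C$ denote positive constants that do not depend on $n$ or $k$, and w.h.p.\ means with probability tending to one.

\subsection{The limiting contrast}\label{s21}

Let $V(x)=\log F^\leftarrow(1-e^{-x})$ for $x>0$, and $V(0)=V(0+)$. If $E$ is standard exponential, then $V(E)$ has the law of $\log X_1$. We call $x$ the \emph{level} of the threshold $e^{V(x)}$. Using $k$ out of $m$ observations corresponds to the level $\log(m/k)$.

Condition \eqref{RV} is equivalent to $V(x+y)-V(x)\to\gamma y$ as $x\to\infty$, for each $y$ \cite[Section 1.2]{dHF}. By monotonicity this holds uniformly in $y\in[0,1]$. Adding unit steps, we find for each $\delta>0$ an $x_\delta$ with
\begin{equation}\label{potter}
|V(x+y)-V(x)-\gamma y|\le\delta(1+y),\qquad x\ge x_\delta,\ y\ge0 .
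\end{equation}
In particular, $V(x+y)-V(x)\le C(1+y)$ for all $x,y\ge0$.

The log-excess above level $x$ is $W_x=V(x+E)-V(x)$. Define
\[
\mu(x)=\EE W_x,\qquad \sigma^2(x)=\Var W_x,\qquad b(x)=\EE W_x^2-2\mu(x)^2=\sigma^2(x)-\mu(x)^2 .
\]
By \eqref{potter}, each moment $\EE W_x^r$ is bounded and tends to $r!\gamma^r$. Hence $\mu\to\gamma$, $\sigma^2\to\gamma^2$ and $b\to0$. We call $b$ the \emph{contrast}. It is the population version of $M-2H^2$.

\begin{defn}[Von Mises and second-order conditions]
We say that $F$ is \emph{von Mises} if $V$ is absolutely continuous, with a derivative $V'$ that is positive, bounded and tends to $\gamma$. We say that $F$ satisfies the \emph{second-order condition} if moreover $V'(x)-\gamma\sim de^{\rho x}$ for some $d\ne0$ and $\rho<0$.
\end{defn}

The latter is the differentiable form of the assumption in \cite{DHPV}. Under it, the asymptotic mean squared error of $H_{n,k}$ is $\gamma^2/k+d^2(n/k)^{2\rho}/(1-\rho)^2$, which is minimized at
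\[
k_{\rm opt}(n)=\Big(\frac{\gamma^2(1-\rho)^2}{2|\rho|d^2}\Big)^{1/(1-2\rho)}n^{-2\rho/(1-2\rho)} .
\]

Parts (a) and (b) of the next lemma are versions of classical facts on residual lifetimes \cite{HW,GK}. Part (d) says that the contrast can be prescribed almost freely. The proof is in Appendix \ref{appA}.

\begin{lemma}[Properties of the contrast]\label{contrast}\leavevmode
\begin{enumerate}
\item[(a)] The function $\sigma^2$ is locally absolutely continuous, $(\sigma^2)'=b$ a.e., and $\sigma^2(x)=\EE\mu(x+E)^2$.
\item[(b)] If $b=0$ a.e.\ on $(x_0,\infty)$, then $V$ is affine on $(x_0,\infty)$.
\item[(c)] If $F$ is von Mises, then $\mu(x)=\EE V'(x+E)$ and $b'=b-2\mu(\mu-V')$ a.e. In particular, $b$ is Lipschitz and $b'\to0$.
\item[(d)] Let $b\in C^1[0,\infty)$ satisfy $b'\to0$ and $\|b\|_1+\|b\|_\infty+\|b'\|_\infty\le\gamma^2/4$. Then $b$ is the contrast of a von Mises distribution with $\mu(x)^2=\gamma^2-b(x)-\int_x^\infty b$ and $V'=\mu-\mu'$.
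\end{enumerate}
\end{lemma}

\subsection{Properties of the double bootstrap optimizer}\label{s22}

For $\theta\in(0,1]$, the \emph{$\theta$-window} is $\{1\le k<m:k\le\theta m\}$. The full window is the case $\theta=1$.

\begin{defn}[False thresholds]
Let $\cZ_\theta=\{x\ge\log(1/\theta):b(x)=0\}$. A point of $\cZ_\theta$ above which $V$ is not affine is called a \emph{false threshold}.
\end{defn}

By Lemma \ref{contrast}(a), the points of $\cZ_\theta$ are the stationary points of the conditional variance $\sigma^2$. At such a level the criterion has order $1/m$, which no intermediate $k$ can match.

\begin{thm}[Zeros of the contrast attract the optimizer]\label{false}
Let $F$ be von Mises, use the $\theta$-window, and suppose that $\cZ_\theta\ne\varnothing$. Then $\widehat k\ge cn$ w.h.p. If $\cZ_\theta=\{z\}$, then $\widehat k/n\pto e^{-z}$ and $H_{n,\widehat k}\pto\mu(z)\ne\gamma$.
\end{thm}

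Under the second-order condition, $b$ eventually has the sign of $-d$; see \eqref{bSO}. Thus a false threshold exists whenever $d<0$ and $b(0)<0$. The second inequality only says that $\log X_1-V(0)$ has coefficient of variation below one.

Integer data such as degrees are commonly made continuous by adding uniform noise; see \cite{VHHK} and \cite[Remark 2.7]{BCHZ}. For the simplest discrete power law this creates infinitely many false thresholds.

\begin{thm}[Integer data with uniform noise]\label{jitter}
Let $X_1=N+U$, where $\PP(N\ge j)=j^{-\alpha}$ for integers $j\ge1$, and $U$ is uniform on $[0,1]$ and independent of $N$. For every $\theta$-window, $\widehat k\ge cn$ w.h.p. Moreover, there are $\theta_0,c_0>0$, depending only on $\alpha$, such that $H_{n,\widehat k}\le\gamma-c_0\theta^{2/\alpha}$ w.h.p.\ for each $\theta\le\theta_0$.
\end{thm}

One can always enforce consistency by moving $\widehat k$ into $[\log n,n/\log n]$; see \cite[Theorem 2.2]{BCHZ}. The next result shows that this can leave a logarithmic rate in a model where a deterministic $k$ achieves $n^{-1/3}$.

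\begin{thm}[Narrower windows give logarithmic rates]\label{lograte}
There is a von Mises distribution with $V'(x)-\gamma=O(e^{-x})$ for which the following hold.
\begin{enumerate}
\item[(a)] For every $\theta$-window, $H_{n,\widehat k}\le\gamma-c$ w.h.p.
\item[(b)] For the window $[\log m,m/\log m]$, we have $H_{n,\widehat k}\le\gamma-c/\log n$ w.h.p. This remains true if $\widehat k$ is moved to the nearest integer in $[\log n,n/\log n]$.
\end{enumerate}
\end{thm}

The extrapolation \eqref{T} is a second source of failure, which does not need any false threshold.

\begin{thm}[Collapse of the extrapolation]\label{collapse}
For each $\beta$ there are a von Mises distribution with $b>0$ everywhere and a sequence $N_j\to\infty$ such that, for every wide choice of windows, $\PP(\widehat k=1)\to1$ along $n=N_j$.
\end{thm}

\subsection{Properties of the stopped optimizer}\label{s23}

Let $x^*=\inf\{x\ge0:V\text{ is affine on }(x,\infty)\}$, with $\inf\varnothing=\infty$. Then $e^{-x^*}$ is the mass of the exact Pareto tail of $F$. It is zero unless $F$ is eventually Pareto in the sense of \cite{BCHZ}.

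\begin{thm}[Stopped optimizer is intermediate unless eventually Pareto]\label{intermediate}
Under \eqref{RV}, we have $\kappa_1\pto\infty$, and $\kappa_1\le tn_1$ w.h.p.\ for every $t>e^{-x^*}$.
\end{thm}

Stopping costs nothing in the setting for which the method was designed.

\begin{thm}[Asymptotic optimality]\label{optimal}
Under the second-order condition, $\widetilde k/k_{\rm opt}(n)\pto1$. If $\cZ_\theta=\varnothing$, then also $\widehat k/k_{\rm opt}(n)\pto1$ for the $\theta$-window.
\end{thm}

Together with Theorem \ref{false}, this gives a dichotomy under the second-order condition. The original rule is optimal if its window contains no false threshold, and otherwise $\widehat k$ is not even intermediate.

Without the second-order condition, we compare with the best balance of noise and bias,
\[
r(m)=\min_{1\le k<m}\Big(k^{-1/2}+\sup_{y\ge\log(m/k)}|\mu(y)-\gamma|\Big).
\]

\begin{thm}[Rate of the stopped rule]\label{rate}
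If $F$ is von Mises, then $|H_{n,\widetilde k}-\gamma|\le C\,r(n_1)\log n$ w.h.p.
\end{thm}

The bound is $O(n^{-\beta/3}\log n)$ in the setting of Theorem \ref{lograte}, and $O(n^{-2\beta/(\alpha+4)}\log n)$ in that of Theorem \ref{jitter}. Here $\beta$ may be taken as close to one as desired.

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}\label{s24}

For Theorem \ref{main1}(a), put $s=e^{-x}$. Then $V'=\gamma(1-2s+3s^2)>0$, so the second-order condition holds with $\rho=-1$. Since $\EE e^{-jE}=1/(j+1)$, Lemma \ref{contrast} gives
\[
\mu=\gamma(1-s+s^2),\qquad b=\tfrac1{10}\gamma^2s\,(10-20s+15s^2-8s^3).
\]
The cubic is strictly decreasing, positive at $0.75$ and negative at $0.76$. Thus $\cZ_1$ is a single point, at which $\mu\in(0.81\gamma,0.82\gamma)$. Theorem \ref{false} now applies.

Theorem \ref{main1}(b) follows from Theorem \ref{collapse}, because by \eqref{potter} the estimator $H_{n,1}$ converges in distribution to $\gamma E$.

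For Theorem \ref{main2}, note that $\kappa_1\le\widetilde k\le\kappa_1n/(2n_1)$ for large $n$. By Theorem \ref{intermediate}, $\widetilde k\pto\infty$ and $\widetilde k\le tn$ w.h.p.\ for every $t>e^{-x^*}/2$. Proposition \ref{hill}(a) below completes the proof. \qed

\subsection{Concluding comments}

Our results concern the exact bootstrap expectation, with resample sizes as in \cite{DHPV}. We do not treat Monte Carlo error, resample sizes proportional to $n$, or the versions of the method for moment and kernel estimators. For $\theta>\theta_0$, Theorem \ref{jitter} shows that the threshold stays bounded, but does not exclude that the bias there vanishes by coincidence.

Lepski-type rules satisfy sharper bounds than Theorem \ref{rate}: the loss in \cite{BT} is only a factor $\sqrt{\log\log n}$. The point of Theorems \ref{main2}, \ref{optimal} and \ref{rate} is that they hold for one and the same rule, computed from the criterion that is already in use.

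\section{Hill's estimator at a random threshold}\label{s3}

Write $\log X_i=V(E_i)$ with independent standard exponentials $E_i$, and let $e_1>\dots>e_n$ be their ordered values. By R\'enyi's representation, $e_j=\sum_{i=j}^n\varepsilon_i/i$ with $\varepsilon_i$ again independent standard exponentials.

We have $|\EE e_j-\log(n/j)|\le1/j$ and $j\sum_{i\ge j}i^{-2}\le2$. Also $\log\EE e^{s(\varepsilon_1-1)}\le s^2$ for $|s|\le1/2$. These facts give
\begin{equation}\label{basic}
\EE\exp\big\{\tfrac12\sqrt j\,|e_j-\log(n/j)|\big\}\le2e,\qquad1\le j\le n .
\end{equation}
By a union bound, the event
\[
\cG_n=\big\{|e_j-\log(n/j)|\le4j^{-1/2}\log n\ \text{ for all }j\le n\big\}
\]
has probability at least $1-2e/n$.

Part (a) of the next proposition is a variant of \cite[Theorem 2.2]{BCHZ} that does not require continuity.

\begin{propn}[Uniform behaviour of Hill's estimator]\label{hill}\leavevmode
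\begin{enumerate}
\item[(a)] Let $k_n$ be random, with $k_n\pto\infty$ and $k_n\le tn$ w.h.p.\ for every $t>e^{-x^*}/2$. Then $H_{n,k_n}\pto\gamma$.
\item[(b)] If $F$ is von Mises, then on $\cG_n$ we have $|H_{n,k}-\mu(\log(n/k))|\le Ck^{-1/2}\log n$ for all $1\le k<n$.
\end{enumerate}
\end{propn}

\begin{proof}
(a) Fix $\delta>0$. Choose $x'\ge0$ and $t\in(e^{-x^*}/2,e^{-x'})$ such that \eqref{potter} holds for $x\ge x'$. This is clearly possible if $x^*=\infty$. If $x^*<\infty$, the left side of \eqref{potter} vanishes for $x>x^*$, and we take $x'$ slightly above $x^*$.

Since $e_{\lfloor tn\rfloor+1}\pto\log(1/t)$, we have $e_{k_n+1}\ge x'$ w.h.p. On this event
\[
|H_{n,k_n}-\gamma\bar\varepsilon_{k_n}|\le\delta(1+\bar\varepsilon_{k_n}),\qquad\text{where }\ \bar\varepsilon_k=\frac1k\sum_{j\le k}(e_j-e_{k+1})=\frac1k\sum_{i\le k}\varepsilon_i .
\]
By the strong law, $\sup_{K\le k<n}|\bar\varepsilon_k-1|\pto0$ as $K\to\infty$, uniformly in $n$. Hence $\bar\varepsilon_{k_n}\pto1$, and $\delta$ was arbitrary.

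(b) Since $V$ is Lipschitz, replacing each $e_j$ by $\log(n/j)$ changes $H_{n,k}$ by at most $Ck^{-1/2}\log n$. With $x=\log(n/k)$, the result is a Riemann sum for $\mu(x)=\int_0^1V(x-\log s)\,ds-V(x)$. Its error is at most $C\int_0^1\log(1+1/(sk))\,ds+C/k\le Ck^{-1/2}$.
\end{proof}

\section{Location of the optimizers subject to auxiliary results}\label{s4}

From now on we fix an arbitrary sequence of samples, the $n$th of which lies in $\cG_n$. All limits are then deterministic, and the constants do not depend on the sequence. Since $\PP(\cG_n)\to1$, this yields the claims in probability. We let $m$ stand for $n_1$ or $n_2$, and put $x_k=\log(m/k)$.

Define
\[
q(k)=\frac4k-\frac4{k^2}+\frac{24}{k^3}.
\]
On $[1,\infty)$ this function is strictly decreasing, is convex in $\log k$, and satisfies $q(k)\ge3/k$. The following two propositions are proved in Appendix \ref{appB}.

\begin{propn}[The criterion at bounded and linear $k$]\label{ends}
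Assume only \eqref{RV}.
\begin{enumerate}
\item[(a)] For each fixed $k$, $Q_m(k)\to\gamma^4q(k)$.
\item[(b)] For each continuity point $x>0$ of $V$, $\liminf Q_m(\lfloor me^{-x}\rfloor)\ge b(x)^2$.
\end{enumerate}
\end{propn}

\begin{propn}[Uniform estimates of the criterion]\label{unif}
Let $F$ be von Mises, and put $v(x)=\Var(W_x^2-4\mu(x)W_x)$.
\begin{enumerate}
\item[(a)] For large $n$ and all $1\le k<m$,
\[
c\,\big(k^{-1}+b(x_k)^2\big)\le Q_m(k)\le C\big(k^{-1}+b(x_k)^2\big).
\]
\item[(b)] For each $\delta>0$ there is a $t>0$ such that, for large $n$ and all $k\le tm$,
\[
1-\delta\le\frac{Q_m(k)}{\gamma^4q(k)+b(x_k)^2}\le1+\delta .
\]
\item[(c)] If $k/m$ stays bounded away from zero, then $kQ_m(k)\ge v(x_k)-o(1)$. If $b(z)=0$ and $b$ is $\ell$-Lipschitz near $z$, then $k=\min\{\lfloor me^{-z}\rfloor,m-1\}$ satisfies $kQ_m(k)\le v(z)+\ell^2+o(1)$.
\end{enumerate}
\end{propn}

\subsection{False thresholds: Proof of Theorems \ref{false}, \ref{jitter} and \ref{lograte}}

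\begin{proof}[Proof of Theorem \ref{false}]
Take $z\in\cZ_\theta$ and $k=\min\{\lfloor me^{-z}\rfloor,m-1\}$. This $k$ lies in the window, and $|x_k-z|\le C/m$. Proposition \ref{unif}(a) gives $Q_m(k)\le C/m$.

Put $y_i=\log(n_i/k_i)$. The lower bound in Proposition \ref{unif}(a) now forces $k_i\ge cn_i$ and $b(y_i)\to0$. So $y_i$ is bounded, and its distance to $\cZ_\theta$ tends to zero.

Since $\log k_1/\log n_1\to1$, the second factor in \eqref{T} tends to one. As $n_1^2/n_2\sim n$, we get
\begin{equation}\label{extrap}
\log\big(n/T(k_1,k_2)\big)=2y_1-y_2+o(1).
\end{equation}
In particular $\widehat k\ge cn$.

If $\cZ_\theta=\{z\}$, then $\widehat k/n\to e^{-z}$, and $H_{n,\widehat k}\to\mu(z)$ by Proposition \ref{hill}(b). The function $b$ has a strict constant sign on $(z,\infty)$, so $\sigma^2$ is strictly monotone there. Hence $\mu(z)^2=\sigma^2(z)\ne\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jitter}]
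\emph{Step 1: the contrast.} The tail $\overline F$ interpolates $u^{-\alpha}$ linearly between the integers. Write $\overline F(u)=u^{-\alpha}(1+h(u))$. Put $a=\alpha(\alpha+1)/2$ and $\omega(u)=\{u\}(1-\{u\})$, where $\{u\}$ is the fractional part. Taylor's formula gives
\[
h(u)=au^{-2}\omega(u)+O(u^{-3}),\qquad h'(u)=O(u^{-2}).
\]
Let $x=-\log\overline F(u)$ be the level of $u$. Then $1/V'(x)=\alpha-uh'(u)/(1+h(u))$. So $F$ is von Mises, with $V'(x)=\gamma+O(1/u)$.

Let $G_r$ be a sum of $r$ independent standard exponentials. Integrating the tail of $W_x$ gives
\[
\EE W_x^r=r!\gamma^r\,\frac{1+h_r(u)}{1+h(u)},\qquad h_r(u)=\EE h(ue^{\gamma G_r}).
\]
The function $\omega$ is bounded and periodic with mean $1/6$, and $G_r$ has a density. By the Riemann--Lebesgue lemma for periodic functions,
\[
u^2h_r(u)\to\tfrac a6\,\EE e^{-2\gamma G_r}=\tfrac a6\lambda^r,\qquad\lambda=\frac{\alpha}{\alpha+2}.
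\]
Up to $O(u^{-4})$, we have $b=2\gamma^2(h-2h_1+h_2)$ and $\mu-\gamma=\gamma(h_1-h)$. Therefore, as $u\to\infty$,
\begin{align}
b(x)&=2\gamma^2au^{-2}\big[\omega(u)-\tfrac16\lambda(2-\lambda)+o(1)\big],\label{jb}\\
\mu(x)-\gamma&=-\frac{b(x)}{2\gamma}-\gamma au^{-2}\big[\tfrac16\lambda(1-\lambda)+o(1)\big].\label{jmu}
\end{align}
Also $v(x)=4\gamma^4+O(u^{-2})$, and $b'(x)=O(1/u)$ by Lemma \ref{contrast}(c).

The function $\omega$ ranges over $[0,1/4]$, while $0<\lambda(2-\lambda)/6<1/6$. By \eqref{jb}, $b$ changes sign between any two large consecutive integer thresholds. So $\cZ_\theta\neq\varnothing$ for every $\theta$, and the first claim follows from Theorem \ref{false}.

\emph{Step 2: the selected level.} Let $z=\min\cZ_\theta$, and let $u_\theta$ be its threshold. Then $u_\theta\sim\theta^{-1/\alpha}$ as $\theta\downarrow0$. Below, $O(\cdot)$ refers to $\theta\downarrow0$, and $o(1)$ to $n\to\infty$ with $\theta$ fixed.

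On $[z-1,\infty)$ the function $b$ is $\ell$-Lipschitz with $\ell=O(1/u_\theta)$, and $v=4\gamma^4+O(u_\theta^{-2})$. The previous proof shows that $y_i$ is bounded and $y_i\ge z-o(1)$. Since $k_i$ is a minimizer, Proposition \ref{unif}(c) gives
\[
e^{y_i}v(y_i)\le e^z\big(v(z)+\ell^2\big)+o(1).
\]
Hence $y_i=z+O(u_\theta^{-2})+o(1)$. By \eqref{extrap}, the same holds for $y=\log(n/\widehat k)$.

It follows that $b(y)=O(u_\theta^{-3})+o(1)$. For small $\theta$ and large $n$, \eqref{jmu} then gives $\mu(y)-\gamma\le-\gamma a\lambda(1-\lambda)u_\theta^{-2}/12$. Proposition \ref{hill}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lograte}]
Apply Lemma \ref{contrast}(d) to $b(x)=\frac1{30}\gamma^2e^{-x}(1+\sin x)$. Then $V'-\gamma=O(e^{-x})$. Since $b\ge0$,
\[
\gamma^2-\mu(x)^2\ge\int_x^\infty b=\tfrac1{30}\gamma^2e^{-x}\big(1+\tfrac12(\sin x+\cos x)\big).
\]
So $\mu(x)\le\gamma-ce^{-x}$ for all $x\ge0$.

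Let $w_m$ be the largest element of the window. The zeros of $b$ are $2\pi$ apart. Take the first zero $z\ge\log(m/w_m)$, and put $k=\lfloor me^{-z}\rfloor$. This $k$ lies in the window, and $Q_m(k)\le C/w_m$ by Proposition \ref{unif}(a). The lower bound in that proposition gives $cw_{n_i}\le k_i\le w_{n_i}$.

Consequently $\widehat k$ has exact order $n$ in case (a), and exact order $n/\log n$ in case (b). Moving it into $[\log n,n/\log n]$ does not change the latter order. Proposition \ref{hill}(b) gives $H_{n,\widehat k}\le\gamma-c\widehat k/n+C\widehat k^{-1/2}\log n$, which proves both claims.
\end{proof}

\subsection{Collapse of the extrapolation: Proof of Theorem \ref{collapse}}

We give the contrast a deep dip at a level that only the larger resample can reach, and a shallow dip that attracts the smaller resample.

Put $\beta_2=2\beta-1$ and fix $0<\tau<\min\{\beta_2/6,\beta-\beta_2\}$. Take $N_1$ large, and take integers $N_j$ with $L_j:=\log N_j\ge N_{j-1}$. Let
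\[
p_j=(\beta-\tau)L_j,\qquad p_j'=\beta_2L_j/2 .
\]
The intervals of radius one around these points are disjoint. Choose a $C^1$ function $w\colon[0,\infty)\to(0,1]$ with $|w'|\le2$ that equals one outside these intervals. On each interval let $w$ be smallest at the centre, with $w(p_j)=1/N_j$ and $w(p_j')=1/L_j$. Lemma \ref{contrast}(d) provides a von Mises distribution with contrast
\[
b(x)=\tfrac1{24}\gamma^2(1+x)^{-2}w(x).
\]

Let $n=N_j$ and $L=L_j$, with $j$ large. We use Proposition \ref{unif}(a) for both resample sizes. All levels $x_k$ lie in $[0,\beta L]$, and on this range $b\ge cL^{-3}$ outside $(p_j-1,p_j+1)$.

For $m=n_1$, the value $k=\lfloor n_1e^{-p_j}\rfloor$ has order $n^\tau$, so it lies in the window. It satisfies $Q_m(k)\le Cn^{-\tau}$. On the other hand, $Q_m(k)\ge cL^{-6}$ whenever $|x_k-p_j|\ge1$. Hence $k_1\le Cn^\tau$.

For $m=n_2$, the value $k=\lfloor n_2e^{-p_j'}\rfloor$ has order $n_2^{1/2}$, so it lies in the window. It satisfies $Q_m(k)\le CL^{-6}$. If $k\le n^{3\tau}$, then $x_k\in[(\beta_2-3\tau)L-1,\beta_2L]$. On this interval $w=1$, so $Q_m(k)\ge cL^{-4}$. Hence $k_2>n^{3\tau}$.

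The second factor in \eqref{T} is at most one. Thus $T(k_1,k_2)\le Cn^{-\tau}$, and $\widehat k=1$. \qed

\subsection{The stopped optimizer: Proof of Theorems \ref{intermediate}, \ref{optimal} and \ref{rate}}

Write $\kappa$ for the stopped optimizer at resample size $m$. By the definition of $K_m$,
\begin{equation}\label{stop}
Q_m(j)\le2Q_m(i)\qquad\text{whenever }i\le j\le\kappa .
\end{equation}

\begin{proof}[Proof of Theorem \ref{intermediate}]
Fix an integer $K$. By Proposition \ref{ends}(a), $Q_m$ is strictly decreasing on $\{1,\dots,K\}$ for large $n$. Then $K_m>K$ and $\kappa\ge K$. So $\kappa\to\infty$.

Suppose that $\kappa\ge me^{-x_0}$ along a subsequence, for some $x_0\in[0,x^*)$. Let $x>x_0$ be a continuity point of $V$. Apply \eqref{stop} with $i=K$ and $j=\lfloor me^{-x}\rfloor$. By Proposition \ref{ends}, we obtain $b(x)^2\le2\gamma^4q(K)$. Letting $K\to\infty$ shows that $b=0$ a.e.\ on $(x_0,\infty)$. By Lemma \ref{contrast}(b), $V$ is affine there, which contradicts $x_0<x^*$.
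\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Lemma \ref{contrast} and dominated convergence give $\mu(x)-\gamma\sim de^{\rho x}/(1-\rho)$, and then
\begin{equation}\label{bSO}
b(x)=\EE\mu(x+E)^2-\mu(x)^2\sim De^{\rho x},\qquad D=\frac{2\gamma d\rho}{(1-\rho)^2}.
\end{equation}
Put $g(k)=\gamma^4q(k)+D^2(k/m)^{2|\rho|}$. By Proposition \ref{unif}(b), for each $\delta>0$ there is a $t>0$ with
\begin{equation}\label{Qg}
|Q_m(k)/g(k)-1|\le\delta\qquad\text{for all }k\le tm\text{ and large }n .
\end{equation}
Let $\nu=2|\rho|/(1+2|\rho|)$ and $\bar k_m=\big(2\gamma^4/(|\rho|D^2)\big)^{1-\nu}m^\nu$. For each $s>0$,
\[
\bar k_m\,g(s\bar k_m)\to4\gamma^4\varphi(s),\qquad\varphi(s)=\frac1s+\frac{s^{2|\rho|}}{2|\rho|}.
\]
The function $\varphi$ is unbounded and has its unique minimum at $s=1$. Since $g$ is convex in $\log k$, this has two consequences.

First, for each $\eta>0$ there is a $\delta\in(0,1/3)$ such that, for large $n$, $g(k)\ge(1+3\delta)g(\lfloor\bar k_m\rfloor)$ whenever $|k/\bar k_m-1|>\eta$. With $t$ as in \eqref{Qg}, we conclude that
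\begin{equation}\label{near}
k\le tm\ \text{ and }\ Q_m(k)\le Q_m(\lfloor\bar k_m\rfloor)\quad\text{imply}\quad|k/\bar k_m-1|\le\eta .
\end{equation}
Second, $g(j)\le(1+o(1))g(i)$ uniformly over $i\le j\le\bar k_m$. By \eqref{Qg}, this gives $K_m>\lfloor\bar k_m\rfloor$.

Choose $S>1$ with $\varphi(S)>3\varphi(1)$. Then $K_m\le S\bar k_m=o(m)$ for large $n$. So \eqref{near} applies to $\kappa$, and $\kappa\sim\bar k_m$.

If $\cZ_\theta=\varnothing$, then Proposition \ref{unif}(a) bounds $Q_m(k)$ away from zero for $tm\le k\le\theta m$, whereas $Q_m(\lfloor\bar k_m\rfloor)\to0$. So \eqref{near} also gives $k_i\sim\bar k_{n_i}$.

In both cases the first factor in \eqref{T} is asymptotic to $\bar k_{n_1}^2/\bar k_{n_2}\sim\bar k_n$. The second factor tends to
\[
\Big(\frac\nu{2-\nu}\Big)^{2(1-\nu)}=\Big(\frac{\rho^2}{(1-\rho)^2}\Big)^{1/(1-2\rho)}=\frac{k_{\rm opt}(n)}{\bar k_n}.
\]
Finally, $n_1^\nu=o(n^\nu)$ and $n^\nu=o(n_1^{\nu-1}n)$. So the median in \eqref{ktilde} equals $\lfloor T(\kappa_1,\kappa_2)\rfloor$ for large $n$.
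\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Let $m=n_1$ and $r=r(m)$. Then $m^{-1/2}\le r\to0$. Put $k_0=\lfloor c_1r^{-2}\rfloor$, with $c_1\in(0,1)$ to be chosen small. The minimizer in the definition of $r$ is at least $r^{-2}\ge k_0$. By Lemma \ref{contrast}(a),
\begin{equation}\label{high}
|\mu(y)-\gamma|+|\sigma^2(y)-\gamma^2|+|b(y)|\le Cr\qquad\text{for }y\ge x_{k_0},
\end{equation}
where $C$ does not depend on $c_1$.

We have $k_0\le c_1m$ and $q(j)\ge3/j$. So we can choose $c_1$ such that, for all $j\le k_0$, Proposition \ref{unif}(b) applies with $\delta=1/10$ and $b(x_j)^2\le\gamma^4q(j)/10$. For $i\le j\le k_0$ we then have
\[
Q_m(j)\le1.21\,\gamma^4q(j)\le1.21\,\gamma^4q(i)<2Q_m(i).
\]
Thus $K_m>k_0$, and $Q_m(\kappa)\le Q_m(k_0)\le Cr^2$. Proposition \ref{unif}(a) gives $\kappa\ge cr^{-2}$.

For $k_0\le j\le\kappa$, \eqref{stop} and Proposition \ref{unif}(a) give $|b(x_j)|\le Cr$. Consecutive levels in this range are at most $1/k_0$ apart, and $b$ is Lipschitz. Together with \eqref{high}, this yields $|b(y)|\le Cr$ for all $y\ge x_\kappa$.

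For $x_\kappa\le y\le x_{k_0}$, Lemma \ref{contrast}(a) gives
\[
\mu(y)^2-\gamma^2=\sigma^2(x_{k_0})-\gamma^2-\int_y^{x_{k_0}}b-b(y).
\]
The range of integration has length at most $\log m$. Hence $|\mu(y)-\gamma|\le Cr\log n$ for all $y\ge x_\kappa$. By \eqref{ktilde}, $\widetilde k\ge\kappa\ge cr^{-2}$ and $\log(n/\widetilde k)\ge x_\kappa$. The claim follows from Proposition \ref{hill}(b).
\end{proof}

\appendix

\section{Proof of Lemma \ref{contrast}}\label{appA}

Let $\phi$ be measurable and polynomially bounded. Then
\[
\Phi(x)=\EE\phi(x+E)=e^x\int_x^\infty\phi(y)e^{-y}\,dy
\]
is the unique polynomially bounded, locally absolutely continuous solution of $\Phi'=\Phi-\phi$. We use this repeatedly.

(a) Put $A(x)=\EE V(x+E)$ and $B(x)=\EE V(x+E)^2$. Then $A'=A-V=\mu$ and $\sigma^2=B-A^2$. Therefore
\[
(\sigma^2)'=B-V^2-2A(A-V)=\sigma^2-\mu^2=b .
\]
Uniqueness gives $\sigma^2(x)=\EE\mu(x+E)^2$.

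(b) By (a), $\sigma^2$ is constant on $(x_0,\infty)$, so it equals its limit $\gamma^2$. Thus $A'=\mu=\gamma$ a.e.\ there, and $V=A-\gamma$ agrees a.e.\ with an affine function. Being monotone, it agrees with that function everywhere on $(x_0,\infty)$.

(c) From $\mu=A-V$ we get $\mu'=\mu-V'$, and hence $\mu(x)=\EE V'(x+E)$. Differentiating $b=\sigma^2-\mu^2$ gives the formula for $b'$. Its right side is bounded and tends to zero.

(d) Since $b$ is integrable and Lipschitz, $b\to0$. Define $S(x)=\gamma^2-\int_x^\infty b$ and $\mu=(S-b)^{1/2}$, so that $\mu^2\ge3\gamma^2/4$. Define $V$ by $V(0)=0$ and
\[
V'=\mu-\mu'=\frac{2\mu^2-b+b'}{2\mu}.
\]
This derivative is positive and bounded, and tends to $\gamma$. So $e^{V(E)}$ has a von Mises distribution. Its mean log-excess is $\EE V'(x+E)$, which equals $\mu(x)$ by uniqueness. Since $S'=S-\mu^2$, uniqueness and (a) show that $\sigma^2=S$. Its contrast is therefore $S-\mu^2=b$. \qed

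\section{Proofs of the auxiliary results in Section \ref{s4}}\label{appB}

\subsection{A coupling of the resample}

Let $\xi_1>\dots>\xi_m$ be the ordered values of $m$ independent standard exponentials, independent of the data. In this appendix the data are fixed, and $\EE$ and $\|\cdot\|_p$ refer to the $\xi_j$. Note that \eqref{basic} holds for $\xi_j$, with $m$ in place of $n$.

The variable $\lceil ne^{-E}\rceil$ is uniform on $\{1,\dots,n\}$. Put $\eta_j=e_{\lceil ne^{-\xi_j}\rceil}$. Then $V(\eta_1)\ge\dots\ge V(\eta_m)$ are distributed as the ordered logarithms of a resample.

Let $x\ge0$ and $s=e^x/n$. On $\cG_n$, for any $a\in(0,1/2]$,
\[
|e_{\lceil1/s\rceil}-x|\le4\min(1,\sqrt s)\log n+\log(1+s)\le C_as^a\log n .
\]
Apply this at $x=\xi_j$, taking $a=1/2$ for $j\ge16$ and $a=1/8$ for $j<16$. In both cases $4a\le\sqrt j/2$, so \eqref{basic} gives
\begin{equation}\label{couple}
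\|\eta_j-\xi_j\|_4\le C\delta_nj^{-1/2},\qquad\delta_n=(n_1/n)^{1/8}\log n\to0 .
\end{equation}

For $j\le k<m$, define
\[
Y_j^*=V(\eta_j)-V(\eta_{k+1}),\qquad Y_j=V(\xi_j)-V(\xi_{k+1}).
\]
Let $H^*$ and $M^*$ be the averages of $Y_j^*$ and $(Y_j^*)^2$ over $j\le k$, and put $Z^*=M^*-2(H^*)^2$. Define $H$, $M$ and $Z$ from the $Y_j$ in the same way. Then $Q_m(k)=\|Z^*\|_2^2$. The bound $V(x+y)-V(x)\le C(1+y)$, together with \eqref{basic} and \eqref{couple}, gives
\begin{equation}\label{dom}
\|Y_j^*\|_4+\|Y_j\|_4\le C\big(1+\log(k/j)\big).
\end{equation}

\subsection{Proof of Proposition \ref{ends}}

(a) Fix $k$. The variables $\xi_j-\xi_{k+1}$, $j\le k$, are distributed as the ordered values of $k$ independent standard exponentials, for every $m$. By \eqref{couple}, the variables $\eta_j-\eta_{k+1}$ differ from them by $o(1)$ in $L^4$, so their fourth powers are uniformly integrable. Also $\eta_{k+1}\to\infty$ in probability. Hence \eqref{potter} gives $\|Y_j^*-\gamma(\xi_j-\xi_{k+1})\|_4\to0$.

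It follows that $Q_m(k)\to\gamma^4\EE(M_0-2H_0^2)^2$, where $H_0$ and $M_0$ are the first two sample moments of $k$ independent standard exponentials. The ratio $M_0/H_0^2$ is independent of $H_0$. Since $\EE M_0=2$ and $\EE H_0^2=(k+1)/k$, its mean is $2k/(k+1)$. Moreover,
\[
\EE M_0^2=4+\frac{20}k,\qquad\EE H_0^4=\frac{(k+1)(k+2)(k+3)}{k^3}.
\]
Therefore
\[
\EE(M_0-2H_0^2)^2=4+\frac{20}k+\Big(4-\frac{8k}{k+1}\Big)\EE H_0^4=q(k).
\]

(b) Let $k=\lfloor me^{-x}\rfloor$. By \eqref{basic} and \eqref{couple}, $\e\eta_{k+1}\to x$ and $\eta_{\lceil sk\rceil}\to x-\log s$ in probability, for each $s\in(0,1)$. So for almost every $s$, $Y^*_{\lceil sk\rceil}$ converges in probability to $V(x-\log s)-V(x)$. By \eqref{dom} it also converges in $L^2$.

Now $H^*=\int_0^1Y^*_{\lceil sk\rceil}\,ds$, and similarly for $M^*$. The bound \eqref{dom} allows dominated convergence in $s$. Thus $H^*\to\mu(x)$ and $M^*\to\EE W_x^2$ in $L^1$. Hence $Z^*\to b(x)$ in probability, and Fatou's lemma gives the claim. \qed

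\subsection{Proof of Proposition \ref{unif}}

We first derive an expansion of $Q_m(k)$. Since $V$ is Lipschitz, \eqref{couple} gives $\|Y_j^*-Y_j\|_4\le C\delta_nj^{-1/2}$. By \eqref{dom} and H\"older's inequality,
\[
\|Z^*-Z\|_2\le\frac{C\delta_n}k\sum_{j\le k}j^{-1/2}\big(1+\log(k/j)\big)\le C\delta_nk^{-1/2}.
\]

Write $\xi=\xi_{k+1}$. Given $\xi=x$, the variables $Y_1,\dots,Y_k$ are the ordered values of $k$ independent copies of $W_x$. We have
\[
Z=b(x)+\Lambda-2(H-\mu(x))^2,\qquad\Lambda=M-\EE W_x^2-4\mu(x)(H-\mu(x)).
\]
Conditionally on $\xi=x$, the term $\Lambda$ has mean zero and variance $v(x)/k$. The last term has $L^2$ norm at most $C/k$, because the fourth moments of $W_x$ are bounded. So, uniformly in $1\le k<m$,
\begin{equation}\label{expansion}
\sqrt{Q_m(k)}=\Big(\EE b(\xi)^2+\frac{\EE v(\xi)}k\Big)^{1/2}+O\big(\delta_nk^{-1/2}+k^{-1}\big).
\end{equation}

The function $v$ is continuous and tends to $\gamma^4\Var(E^2-4E)=4\gamma^4$. It is positive, since $W_x$ has no atoms. So $v$ is uniformly continuous and lies between two positive constants. By \eqref{basic}, we also have $\|\xi-x_k\|_4\le Ck^{-1/2}$.

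(a) Since $b$ is Lipschitz, $\|b(\xi)-b(x_k)\|_2\le Ck^{-1/2}$. Then \eqref{expansion} gives the upper bound, as well as
\[
\sqrt{Q_m(k)}\ge|b(x_k)|-Ck^{-1/2}.
\]
For a large constant $K$ and large $n$, it also gives $\sqrt{Q_m(k)}\ge ck^{-1/2}$ for $k\ge K$. For $k<K$ the same inequality follows from Proposition \ref{ends}(a). A suitable convex combination of the two inequalities is the required lower bound.

(b) Split according to whether $|\xi-x_k|\le x_k/2$. This gives
\[
\|b(\xi)-b(x_k)\|_2\le Ck^{-1/2}\Big(\sup_{y\ge x_k/2}|b'(y)|+\frac1{x_k}\Big).
\]
The bracket tends to zero as $k/m\to0$, and $\EE v(\xi)\to4\gamma^4$ in the same limit. Also $kq(k)\to4$ as $k\to\infty$. So \eqref{expansion} proves the claim for $K\le k\le tm$, when $K$ is large and $t$ is small. For $k<K$ it follows from Proposition \ref{ends}(a), since $b(x_k)\to0$.

(c) Here $k\to\infty$ and $\EE v(\xi)=v(x_k)+o(1)$, so the lower bound follows from \eqref{expansion}.

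For the upper bound, $\EE\xi=z+O(1/m)$ and $\Var\xi=\sum_{i=k+1}^mi^{-2}\le1/k$. The event that $\xi$ leaves a fixed neighbourhood of $z$ has probability $O(k^{-2})$, and $b$ is bounded. Hence $k\,\EE b(\xi)^2\le\ell^2+o(1)$, and \eqref{expansion} completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BD} L. R. Belzile and A. C. Davison. Choosing the threshold in extreme value analysis. arXiv:2606.28540, 2026.
\bibitem{BCHZ} A. Bhattacharya, B. Chen, R. van der Hofstad and B. Zwart. Consistency of the PLFit estimator for power-law data. arXiv:2002.06870, 2020.
\bibitem{BT} S. Boucheron and M. Thomas. Tail index estimation, concentration and adaptivity. \emph{Electron. J. Stat.} 9, 2751--2792, 2015.
\bibitem{CSN} A. Clauset, C. R. Shalizi and M. E. J. Newman. Power-law distributions in empirical data. \emph{SIAM Rev.} 51, 661--703, 2009.
\bibitem{DHPV} J. Danielsson, L. de Haan, L. Peng and C. G. de Vries. Using a bootstrap method to choose the sample fraction in tail index estimation. \emph{J. Multivariate Anal.} 76, 226--248, 2001.
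\bibitem{DHPP} G. Draisma, L. de Haan, L. Peng and T. T. Pereira. A bootstrap-based method to achieve optimality in estimating the extreme-value index. \emph{Extremes} 2, 367--404, 1999.
\bibitem{DJRW} H. Drees, A. Jan{\ss}en, S. I. Resnick and T. Wang. On a minimum distance procedure for threshold selection in tail analysis. \emph{SIAM J. Math. Data Sci.} 2, 75--102, 2020.
\bibitem{DK} H. Drees and E. Kaufmann. Selecting the optimal sample fraction in univariate extreme value estimation. \emph{Stochastic Process. Appl.} 75, 149--172, 1998.
\bibitem{GO} M. I. Gomes and O. Oliveira. The bootstrap methodology in statistics of extremes: choice of the optimal sample fraction. \emph{Extremes} 4, 331--358, 2001.
\bibitem{GH} A. Guillou and P. Hall. A diagnostic for selecting the threshold in extreme value analysis. \emph{J. R. Stat. Soc. B} 63, 293--305, 2001.
\bibitem{GK} R. C. Gupta and S. N. U. A. Kirmani. Residual coefficient of variation and some characterization results. \emph{J. Statist. Plann. Inference} 91, 23--31, 2000.
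\bibitem{dHF} L. de Haan and A. Ferreira. \emph{Extreme Value Theory: An Introduction}. Springer, 2006.
\bibitem{Hall} P. Hall. Using the bootstrap to estimate mean squared error and select smoothing parameter in nonparametric problems. \emph{J. Multivariate Anal.} 32, 177--203, 1990.
\bibitem{HW} W. J. Hall and J. A. Wellner. Mean residual life. In \emph{Statistics and Related Topics}, 169--184. North-Holland, 1981.
\bibitem{Hill} B. M. Hill. A simple general approach to inference about the tail of a distribution. \emph{Ann. Statist.} 3, 1163--1174, 1975.
\bibitem{Mason} D. M. Mason. Laws of large numbers for sums of extreme values. \emph{Ann. Probab.} 10, 754--764, 1982.
\bibitem{Qi} Y. Qi. Bootstrap and empirical likelihood methods in extremes. \emph{Extremes} 11, 81--97, 2008.
\bibitem{VHHK} I. Voitalov, P. van der Hoorn, R. van der Hofstad and D. Krioukov. Scale-free networks well done. \emph{Phys. Rev. Research} 1, 033034, 2019.
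\bibitem{Wang} T. Wang. Automatic threshold selection leaves finite-degree bias in network power-law fits. arXiv:2611.16817, 2026.
\end{thebibliography}

\end{document}
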